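# Sums of independent noncommutative random variables lie between the free sum and the classical sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_1,\dots,x_n$ be self-adjoint operators that are independent in the sense of Junge and Xu. We prove that, up to universal constants, the tail of $\sum x_k$ is at least the tail of the sum of free copies and at most the tail of the sum of classically independent copies. No moment, symmetry or positivity assumption is made. We use this to extend the $\Phi$-moment theorems of Jiao, Sukochev, Xie and Zanin to arbitrary laws, arbitrary independent families and all nondecreasing doubling functions $\Phi$. We also characterize the quasi-Banach symmetric spaces in which the noncommutative Johnson–Schechtman inequalities hold, and we solve the problem of the same authors on a distributional maximal inequality.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $L_0$ be the $*$-algebra of affiliated operators. A *random variable* is a self-adjoint element of $L_0$. For $x\in L_0$ put
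$$d_x(s)=\tau(\mathbf 1_{\{|x|>s\}}),\qquad \mu_t(x)=\inf\{s\ge0: d_x(s)\le t\}.$$

Random variables $x_1,\dots,x_n$ are *independent* [JX] if, for every $k$,
$$\tau(ab)=\tau(a)\tau(b)\qquad\text{for all } a\in W^*(x_k),\ b\in W^*(x_j:j\ne k).$$
This covers classical and free independence, fermions and $q$-Gaussians. The laws of the $x_k$ do not determine the law of their sum.

Throughout, $S=\sum_k x_k$, and $X=\bigoplus_k x_k$ is the disjoint sum, so that $d_X=\sum_k d_{x_k}$. We write $S^{\rm f}$ for the sum of free copies of the $x_k$, and $S^{\rm c}$ for the sum of classically independent copies.

### 1.1. Known results

Jiao, Sukochev, Xie and Zanin [JSXZ, Theorems 1.3 and 1.5] proved that
$$\tau\Phi(|S|)\approx_\Phi\int_0^1\Phi(\mu_t(X))\,dt+\begin{cases}\Phi(\|X\|_1)&\text{for positive }x_k,\\ \Phi(\|X\|_{L_1+L_2})&\text{for symmetric }x_k.\end{cases}\tag{1}$$
Here $\Phi$ is convex and satisfies $\Delta_2$, and the $x_k$ are classically or freely independent. The strongest related results I know are the following.

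* **General independence.** Jiao, Sukochev and Zanin [JSZ, Theorem 1.6] proved (1) for positive and for mean zero variables when $\Phi$ is $p$-convex and $q$-concave, $1<p\le q<\infty$. They proved the two-sided norm version in interpolation spaces for $(L_p,L_q)$, allowing $p=1$ for positive variables. They left open whether the condition on the space in the mean zero case is sharp. For martingales, distributional bounds involving Calderón-type operators are proved in [JSWZ], and the optimal order of the $L_p$ constant, $p\ge2$, is found in [JOWZ].

* **Free independence.** Norm versions hold in symmetric Banach spaces with a Fatou norm [SZ] and in fully symmetric spaces [CR]. For positive variables, concave $\Phi$ are studied in [PJ], and a quasi-Banach lower bound is in [JSXZ, Section 6]. Kitagawa [Ki] compares the tail of a freely infinitely divisible law with that of its Lévy measure, with a range and an upper constant depending on the law. Heinävaara [He] shows that $\int f\,d(\mu\boxplus\nu)\le\int f\,d(\mu*\nu)$ for compactly supported laws when $f^{(4)}\ge0$.

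* **Classical independence.** Here $\Phi$-moments, quasi-norms and tails are well understood [Kl, JS, AS, ASZ, HM]. I claim nothing new for commuting variables.

### 1.2. New results

Put $\delta_0=10^{-5}$. The constants are not optimized.

**Theorem 1.** *For all independent random variables $x_1,\dots,x_n$ and all $s>0$,*
$$10^{-5}\,d_{S^{\rm f}}(150s)\ \le\ d_S(s)\ \le\ 10^{5}\,d_{S^{\rm c}}(s/216).$$

Both bounds are of the best possible order, since free and classical families are themselves independent. The two extremes are not equivalent: normalized sums of free symmetric signs are uniformly bounded, whereas the classical sums tend to a Gaussian.

Next we define an explicit function of the marginal laws. Fix real numbers $c_1,\dots,c_n$, called a *centering*, and put $y_k=x_k-c_k$. For $r\ge0$ and $t>0$ let
$$N(r)=\sum_k d_{y_k}(r),\qquad g(t)=\inf\{r\ge 0:N(r)\le t\},\qquad T_r=\sum_k\big(c_k+y_k\mathbf 1_{\{|y_k|\le r\}}\big).$$
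Thus $g(t)=\mu_t(\bigoplus_k y_k)$. The mean $m_r$ and variance $\sigma_r^2$ of $T_r$ are the sums of the means and variances of its terms. Set $\ell=g(1)$ and
$$H(t)=g(t)+\|T_\ell\|_2=g(t)+(m_\ell^2+\sigma_\ell^2)^{1/2},\qquad 0<t\le1 .$$

The centering is *admissible* if each $c_k$ is a median of $x_k$, or if all $x_k\ge0$ and all $c_k=0$. In Theorems 2–4, the $x_k$ are independent and $H$ comes from any admissible centering.

**Theorem 2 (singular values).**

1. *$H(t)\le103\,\mu_{\delta_0t}(S)$ for $0<t\le1$.*
2. *If the $x_k$ are free, then $\mu_t(S)\le6H(t)$ for $0<t\le1$, and $\mu_t(S)\ge H(t)/250$ for $0<t\le\delta_0$.*

Call $\Phi:[0,\infty)\to[0,\infty)$ *$D$-doubling* if it is nondecreasing, $\Phi(0)=0$, and $\Phi(2u)\le D\Phi(u)$ for all $u$, where $D\ge1$.

**Theorem 3 ($\Phi$-moments).** *If $\Phi$ is $D$-doubling, then*
$$\tau\Phi(|S|)\approx_D\int_0^1\Phi(H(t))\,dt.\tag{2}$$
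*Moreover, $\tau\Phi(|S|)\approx_D\int_0^1\Phi(\mu_t(X))\,dt+\Phi(I)$ in each of the following cases:*

* *(a) the $x_k$ are positive, and $I=\int_1^\infty\mu_t(X)\,dt$;*
* *(b) the $x_k$ are symmetrically distributed, and $I=(\int_1^\infty\mu_t(X)^2\,dt)^{1/2}$;*
* *(c) the $x_k$ have mean zero, $\Phi$ is convex, and $I=\|X\|_{L_1+L_2}$.*

*Conversely, if $\Phi$ is nondecreasing, $\Phi(0)=0$, and (2) holds with uniform constants for all independent families, then $\Phi$ is doubling.*

For convex $\Phi$, cases (a) and (b) give (1), by Jensen's inequality and formula (6) below. Thus Theorem 3 removes all three restrictions in (1): convexity, the assumptions on the laws, and the type of independence. It includes $\Phi(u)=u^p$ for $0<p<1$, as well as logarithmic and bounded $\Phi$.

Now let $E\ne\{0\}$ be a quasi-Banach symmetric function space on $(0,1)$, and put $\|x\|_E=\|\mu(x)\|_E\in[0,\infty]$. Consider the following commutative condition.

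> **(K)** $\|\sum f_k\|_E\lesssim_E\|\bigoplus f_k\|_E$ for all finite families of classically independent $f_k\ge0$ with $\sum\mathbb P(f_k\ne0)\le1$.

Condition (K) holds if $E\supset L_q$ for some $q<\infty$ [JS]. For Banach spaces with the Fatou property it is the Kruglov property. In particular, it holds for the Orlicz space $\exp L$, which contains no $L_q$ with $q<\infty$; see [AS].

**Theorem 4 (Johnson–Schechtman inequalities).**

1. *In every $E$ we have $\|H\|_E\lesssim_E\|S\|_E$.*
2. *In every $E$ we have $\|S\|_E\approx_E\|H\|_E$ for free families.*
3. *The equivalence $\|S\|_E\approx_E\|H\|_E$ holds for all independent families if and only if $E$ satisfies* (K).

*For positive or symmetric variables, $H(t)$ may be replaced by $\mu_t(X)+I$, with $I$ as in Theorem 3(a) or (b). If $E$ is a Banach space, statements 1–3 also hold for the class of mean zero families, with $\mu_t(X)+\|X\|_{L_1+L_2}$ in place of $H(t)$.*

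This answers the question in [JSZ]: the interpolation condition there is not sharp, and (K) is the exact condition.

**Theorem 5 (maximal inequality).** *Let $x_1,\dots,x_n\ge0$ be pairwise independent. If $a\in L_0$ and $a\ge x_k$ for all $k$, then*
$$\mu_t(X)\le3\mu_{t/8}(a),\qquad0<t\le1.$$
*There is also a common majorant $a_0$ of the $x_k$ with $\mu(a_0)\le\mu(X)$.*

If the supports of the $x_k$ have total trace at most $1$, then $\mu_t(X)=0$ for $t\ge1$. So Theorem 5 solves [JSXZ, Problem 7.1] affirmatively, with $C=8$ and without freeness. It also extends [JSXZ, Theorem 1.6]: for every doubling $\Phi$,
$$\inf\{\tau\Phi(a):a\ge x_k\text{ for all }k\}\approx_D\int_0^1\Phi(\mu_t(X))\,dt.$$

The main new step is the lower tail bound in Section 3. Its classical proof uses symmetrization and Lévy's inequality. That argument is unavailable here, because the joint law of independent symmetric operators need not be invariant under sign changes. Lemmas 6 and 7 replace it.

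## 2. Standard facts

We write $\|\cdot\|$ for the operator norm. The following facts are standard; see [FK].

* $\mu_t(x)\le s$ if and only if $d_x(s)\le t$.
* $\tau\Phi(|x|)=\int_0^1\Phi(\mu_t(x))\,dt$.
* $\mu_t(axb)\le\|a\|\,\|b\|\,\mu_t(x)$.
* If $0\le x\le y$, then $d_x\le d_y$ and $(s+y)^{-1}\le(s+x)^{-1}$ for $s>0$.
* The *rank* $\operatorname{rk}x=d_x(0)$ is subadditive, and $\operatorname{rk}(axb)\le\operatorname{rk}x$ for $a,b\in L_0$.

We also have
$$d_{x+y}(r+s)\le d_x(r)+d_y(s)\qquad(r,s\ge0).\tag{3}$$
In particular, for every centering,
$$\operatorname{rk}(S-T_r)\le N(r).\tag{4}$$

We quote three further results. The Golden–Thompson inequality [Ru] says that $\tau(\mathrm e^{a+b})\le\tau(\mathrm e^a\mathrm e^b)$ for bounded self-adjoint $a,b$.

Voiculescu's inequality [V] says that free, bounded, mean zero random variables satisfy
$$\Big\|\sum w_k\Big\|\le\max_k\|w_k\|+2\Big(\sum\tau(w_k^2)\Big)^{1/2}.$$
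For free $x_k$ and any centering, it gives
$$\|T_r\|\le|m_r|+2\sigma_r+2r\le\sqrt5\,\|T_r\|_2+2r.\tag{5}$$

Holmstedt's formula [Ho] says that
$$\|X\|_{L_1+L_2}\approx\int_0^1\mu_t(X)\,dt+\Big(\int_1^\infty\mu_t(X)^2dt\Big)^{1/2}.\tag{6}$$

## 3. What a small tail of the sum implies

The first lemma is a substitute for the inclusion $\{|y|>a+b\}\subset\{|y+z|>a\}\cup\{|z|>b\}$. Unlike (3), it is localized to the spectral projection of $y$. It uses no independence.

**Lemma 6.** *Let $y,z$ be random variables, let $a,b>0$, and let $\lambda=3(a+b)$. Put*
$$p=\mathbf 1_{\{|y|>\lambda\}},\qquad e=\mathbf 1_{\{|y+z|>a\}},\qquad f=\mathbf 1_{\{|z|>b\}}.$$
*Then $\tau(p)\le3\tau(pe)+3\tau(pf)$.*

*Proof.* Let $p_1\le p$ be the spectral projection of $pep$ for $[0,1/3]$, computed in $p\mathcal Mp$. Markov's inequality gives $\tau(p-p_1)\le3\tau(pe)$. Since $p_1$ commutes with $pep$,
$$h:=p_1(1-e)p_1=p_1(1-e)p\ge\tfrac23p_1 .$$
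Let $A=h^{-1}(1-e)$, with the inverse taken in $p_1\mathcal Mp_1$. (If $p_1=0$, let $A=0$.) Then $Ae=0$, $Ap=p_1$ and $AA^*=h^{-1}$. Hence $A(1-p)A^*=h^{-1}-p_1$, and so
$$\|A\|^2\le\tfrac32,\qquad\|A(1-p)\|^2\le\tfrac12 .$$

The same construction with $f$ in place of $e$ gives $p_2\le p$ and $B$. They satisfy $\tau(p-p_2)\le3\tau(pf)$, $Bf=0$, $Bp=p_2$, and the same norm bounds.

Since $Ae=0$ and $fB^*=0$,
$$AyB^*=A(1-e)(y+z)B^*-Az(1-f)B^*.$$
Thus $\|AyB^*\|\le\frac32(a+b)=\lambda/2$. Since $y$ commutes with $p$, we also have
$$AyB^*=p_1yp_2+A(1-p)y(1-p)B^*.$$
The last term has norm at most $\lambda/2$. Therefore $\|p_1yp_2\|\le\lambda$.

Finally, $pyp=p_1yp_2+(p-p_1)yp+p_1y(p-p_2)$. By (3),
$$\tau(p)=d_{pyp}(\lambda)\le\tau(p-p_1)+\tau(p-p_2)\le3\tau(pe)+3\tau(pf).\qquad\square$$

The second lemma replaces symmetrization.

**Lemma 7.** *Let $y,z$ be independent, and let $0$ be a median of $y$. If $s>0$ and $\delta:=d_{y+z}(s)\le1/216$, then $d_z(9s)\le1/6$.*

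*Proof.* For $\eta>0$ consider the unitaries
$$U=(\eta+iy)(\eta-iy)^{-1},\qquad V=(\eta-iz)(\eta+iz)^{-1}.$$
The resolvent identity in $L_0$ gives
$$U-V=2i\eta\,(\eta-iy)^{-1}(y+z)(\eta+iz)^{-1}.$$
Hence $\mu_t(U-V)\le2s/\eta$ for $t>\delta$. Also $\|U-V\|\le2$. By independence,
$$1-|\tau U|^2\le2-2|\tau U|\le2-2\operatorname{Re}(\tau U\,\overline{\tau V})=\|U-V\|_2^2\le4\delta+4s^2/\eta^2 .$$

Write $U=\cos\theta+i\sin\theta$, where $\theta=2\arctan(y/\eta)$. Put $\alpha=\alpha(\eta)=\tau(\cos\theta)$ and $\beta=\tau(\sin\theta)$. The function $\sin\theta$ has the sign of $y$, so its positive and negative parts each have support of trace at most $1/2$. By Cauchy–Schwarz,
$$\beta^2\le\max_\pm\big(\tau((\sin\theta)_\pm)\big)^2\le\tfrac12\tau(\sin^2\theta)\le\tfrac12(1-\alpha^2).$$
Thus $1-|\tau U|^2\ge\frac12(1-\alpha^2)$, and we obtain
$$1-\alpha(\eta)^2\le8\delta+\tfrac18<1\qquad\text{for all }\eta\ge8s.$$

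So $\alpha$ has no zero on $[8s,\infty)$. It is continuous and tends to $1$ as $\eta\to\infty$. Hence $\alpha(8s)>0$. Since $\cos\theta<0$ where $|y|>\eta$,
$$d_y(8s)\le1-\alpha(8s)\le1-\alpha(8s)^2\le8\delta+\tfrac18 .$$
By (3), $d_z(9s)\le9\delta+\frac18\le\frac16$. $\square$

The third lemma is the usual second moment argument.

**Lemma 8.** *Let $p_1,\dots,p_n,e$ be projections with $\tau(p_jp_k)=\tau(p_j)\tau(p_k)$ for $j\ne k$. Suppose that $\tau(p_k)\le K\tau(p_ke)$ for all $k$, and that $K^2\tau(e)\le1/2$. Then $\sum_k\tau(p_k)\le2K^2\tau(e)$.*

*Proof.* Put $u=\sum\tau(p_k)$. Then $\|\sum p_k\|_2^2\le u+u^2$, so Cauchy–Schwarz gives $u\le K\tau(e)^{1/2}(u+u^2)^{1/2}$. Hence $u\le K^2\tau(e)(1+u)\le K^2\tau(e)+u/2$. $\square$

**Proposition 9.** *Let $x_1,\dots,x_n$ be independent, with an admissible centering. Suppose that $s>0$ and $d_S(s)\le\delta\le\delta_0$. Then, for $\lambda=30s$,*
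$$N(\lambda)\le72\delta\qquad\text{and}\qquad\|T_\lambda\|_2\le\lambda .$$

*Proof.* The variable $z_k=S-y_k$ is independent of $y_k$, and $d_{z_k}(9s)\le1/6$. For median centering, this bound is Lemma 7. For positive variables with $c_k=0$, it follows from $0\le z_k\le S$.

Put $p_k=\mathbf 1_{\{|y_k|>\lambda\}}$ and $e=\mathbf 1_{\{|S|>s\}}$. Apply Lemma 6 with $a=s$ and $b=9s$. By independence,
$$\tau(p_k)\le3\tau(p_ke)+3\tau(p_k)\,d_{z_k}(9s)\le3\tau(p_ke)+\tfrac12\tau(p_k).$$
Lemma 8 with $K=6$ now gives $N(\lambda)\le72\delta$. By (3) and (4), it follows that $d_{T_\lambda}(s)\le73\delta$.

For the second claim we use a Paley–Zygmund argument. Write $T_\lambda-m_\lambda=\sum w_k$, where $w_k\in W^*(x_k)$ is self-adjoint, $\tau(w_k)=0$ and $\|w_k\|\le2\lambda$.

In the expansion of $\tau((\sum w_k)^4)$, every term in which some index occurs exactly once vanishes, by traciality and independence. For $j\ne k$,
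$$|\tau(w_jw_kw_jw_k)|\le\tau(w_j^2w_k^2)=\tau(w_j^2)\tau(w_k^2).$$
Therefore $\|\sum w_k\|_4^4\le4\lambda^2\sigma_\lambda^2+3\sigma_\lambda^4$.

Suppose that $\rho:=\|T_\lambda\|_2>\lambda$. Then $\|T_\lambda\|_4\le(1+7^{1/4})\rho\le3\rho$. Splitting $T_\lambda$ at height $s$ and using Cauchy–Schwarz, we get
$$\rho^2\le s^2+\|T_\lambda\|_4^2\,d_{T_\lambda}(s)^{1/2}\le\Big(\frac1{900}+9\sqrt{73\delta_0}\Big)\rho^2<\rho^2 .$$
This is a contradiction. $\square$

Both conclusions of Proposition 9 depend only on the marginal laws. This lets us pass from one independent family to another with the same marginals.

## 4. Proof of Theorem 1

Use median centering. Write $T^{\rm f}_r$ and $T^{\rm c}_r$ for the truncated sums of the free and classical copies. Fix $s>0$ and put $\lambda=30s$.

**Lower bound.** We show that $d_{S^{\rm f}}(150s)\le10^5d_S(s)$. This is trivial if $d_S(s)>\delta_0$. Otherwise, Proposition 9 and (5) give $\|T^{\rm f}_\lambda\|\le5\lambda=150s$. By (3) and (4),
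$$d_{S^{\rm f}}(150s)\le N(\lambda)\le72\,d_S(s).$$

**Upper bound.** We show that $d_S(216s)\le10^5d_{S^{\rm c}}(s)$. The argument combines two known ideas. The first is the Hoffmann-Jørgensen iteration [HJ] for truncated sums, as used in [HM]. The second is the use of Golden–Thompson for independent operators, as in [JZ].

We may assume that $d_{S^{\rm c}}(s)<\delta_0$. Take any $\delta$ with $d_{S^{\rm c}}(s)<\delta\le\delta_0$. Proposition 9, applied to the classical copies, gives
$$N(\lambda)\le72\delta,\qquad|m_\lambda|\le\lambda,\qquad\mathbb P(|T^{\rm c}_\lambda|>s)\le73\delta .$$

Let $W$ be the difference of two independent copies of $T^{\rm c}_\lambda$. It is a sum of $n$ independent symmetric variables, each bounded by $2\lambda$. Denote its partial sums by $W_0=0,W_1,\dots,W_n=W$. By symmetry,
$$\mathbb P(W>2s)=\tfrac12\mathbb P(|W|>2s)\le73\delta.$$
Put $\varepsilon=300\delta<1/4$. Lévy's inequality and the bound $\mathbb P(W_i\ge0)\ge1/2$ give, for each $i<n$,
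$$\mathbb P\Big(\max_{j>i}(W_j-W_i)>2s\Big)\le2\,\mathbb P(W_n-W_i>2s)\le4\,\mathbb P(W>2s)\le\varepsilon .$$

Let $h=2s+2\lambda=62s$, and let $l\ge0$ be an integer. At the first time the walk exceeds $lh$, its value is at most $lh+2\lambda$. To exceed $(l+1)h$, it must then rise by more than $2s$. Conditioning on this first time gives
$$\mathbb P\Big(\max_jW_j>(l+1)h\Big)\le\varepsilon\,\mathbb P\Big(\max_jW_j>lh\Big).$$
Thus $\mathbb P(W>lh)\le\varepsilon^l$. Define $\theta>0$ by $\mathrm e^{\theta h}=\varepsilon^{-1/2}$. Then
$$\mathbb E\,\mathrm e^{\theta W}\le\sum_{l\ge0}\varepsilon^{l}\varepsilon^{-(l+1)/2}\le2\varepsilon^{-1/2}.$$

Now return to the original variables, and write $T_\lambda-m_\lambda=\sum w_k$ as before. Apply Golden–Thompson and independence repeatedly, and then Jensen's inequality. This gives
$$\tau\big(\mathrm e^{\pm\theta(T_\lambda-m_\lambda)}\big)\le\prod_k\tau(\mathrm e^{\pm\theta w_k})=\mathbb E\,\mathrm e^{\pm\theta(T^{\rm c}_\lambda-m_\lambda)}\le\mathbb E\,\mathrm e^{\theta W}\le2\varepsilon^{-1/2}.$$
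Markov's inequality yields $d_{T_\lambda-m_\lambda}(3h)\le4\varepsilon$. Since $3h+\lambda=216s$, inequalities (3) and (4) give
$$d_S(216s)\le4\varepsilon+N(\lambda)\le1272\,\delta .$$
Let $\delta\downarrow d_{S^{\rm c}}(s)$. $\square$

In terms of singular values, the upper bound reads
$$\mu_t(S)\le216\,\mu_{\delta_0t}(S^{\rm c}).\tag{7}$$

## 5. Proof of Theorem 2

Take any centering and any $r\ge\ell$. The difference $T_r-T_\ell$ is a sum of independent variables bounded by $r$, whose supports have total trace at most $N(\ell)\le1$. Its mean is therefore at most $r$ in modulus, and its variance is at most $r^2$. Thus
$$\|T_r-T_\ell\|_2\le\sqrt2\,r.\tag{8}$$

**Part 1.** Let $s>\mu_{\delta_0t}(S)$ and $\lambda=30s$. Proposition 9 gives $N(\lambda)\le t$, so $\ell\le g(t)\le\lambda$. Together with (8), it also gives
$$\|T_\ell\|_2\le(1+\sqrt2)\lambda\le73s.\tag{9}$$
Hence $H(t)\le103s$.

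**Part 2, upper bound.** Put $r=g(t)\ge\ell$. Then $N(r)\le t$, so (4), (5) and (8) give
$$\mu_t(S)\le\|T_r\|\le\sqrt5\,\|T_\ell\|_2+(\sqrt{10}+2)r\le6H(t).$$
This bound holds for every centering.

**Part 2, lower bound.** We may assume that the $x_k$ generate $\mathcal M$. Let $t\le\delta_0$, $s>\mu_t(S)$ and $\lambda=30s$. Put $p_k=\mathbf 1_{\{|y_k|>\lambda\}}$.

By Proposition 9, $u:=\sum\tau(p_k)\le1/400$, and (9) holds. By (5), $\|T_\lambda\|\le150s$. Hence $Z=S-T_\lambda=\sum y_kp_k$ satisfies $\mu_t(Z)\le151s$.

We show that the $p_k$ are almost orthogonal, using the decomposition that underlies Voiculescu's inequality. A *reduced word* is a product of mean zero elements of the algebras $W^*(x_j)$ in which neighbouring indices differ. Let $L_k$ be the projection of $L_2(\mathcal M)$ onto the closed span of the reduced words with first index $k$.

By freeness, the $L_k$ are mutually orthogonal. Left multiplication by $p_k-\tau(p_k)$ maps the range of $1-L_k$ into the range of $L_k$. Thus
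$$(1-L_k)p_k(1-L_k)=\tau(p_k)(1-L_k),$$
and so $\|(1-L_k)p_k\|^2\le\tau(p_k)$. For $\xi_k\in p_kL_2(\mathcal M)$, it follows that
$$\Big\|\sum\xi_k\Big\|_2\ge\Big(\sum\|L_k\xi_k\|_2^2\Big)^{1/2}-\sum\|(1-L_k)\xi_k\|_2\ge(\sqrt{1-u}-\sqrt u)\Big(\sum\|\xi_k\|_2^2\Big)^{1/2}.$$
Here $(\sqrt{1-u}-\sqrt u)^2\ge1-2\sqrt u\ge9/10$.

Now work in $M_n(\mathcal M)$ with the trace $\tau\otimes\mathrm{Tr}$. Put
$$R=\sum_kp_k\otimes e_{1k},\qquad P=\operatorname{diag}(p_k),\qquad Y=\operatorname{diag}(y_kp_k).$$
Then $R=RP$ and $RYR^*=Z\otimes e_{11}$. The estimate above says that $R^*R\ge\frac9{10}P$.

Let $Q=(R^*R)^{-1}R^*$, with the inverse taken in $PM_n(\mathcal M)P$. Then $QR=P$ and $\|Q\|^2\le10/9$. Hence $Y=Q(Z\otimes e_{11})Q^*$, and
$$\mu_t(Y)\le\tfrac{10}9\cdot151s\le170s.$$
Since $N(r)=d_Y(r)$ for $r\ge\lambda$, we get $g(t)\le170s$. With (9), this gives $H(t)\le250s$. $\square$

## 6. Proofs of Theorems 3 and 4

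Let $\Phi$ be $D$-doubling and put $q=\log_2D$. Then
$$\Phi(Ku)\le DK^q\Phi(u)\quad(K\ge1),\qquad\Phi(u+v)\le D(\Phi(u)+\Phi(v)).$$
For a nonincreasing $f\ge0$ on $(0,1)$ we have
$$\int_0^1\Phi(f(\delta_0t))\,dt\le\delta_0^{-1}\int_0^1\Phi(f(t))\,dt,\qquad\|f(\delta_0\,\cdot)\|_E\lesssim_E\|f\|_E.\tag{10}$$
The second inequality holds because $f(\delta_0\,\cdot)$ is equimeasurable with a sum of $10^5$ disjoint copies of $f\chi_{(0,\delta_0)}$.

**Lower bounds and the free case.** Theorem 2 and (10) give the lower bound in (2). They also give statements 1 and 2 of Theorem 4.

**Upper bounds.** We prove these for an *arbitrary* centering. By (7) and (10), it suffices to bound the classical sum. This step is standard, and we include it for completeness.

Write $S^{\rm c}=T^{\rm c}_\ell+\sum\zeta_k$, where the $\zeta_k$ are independent copies of $y_k\mathbf 1_{\{|y_k|>\ell\}}$. Then
$$\sum_k\mathbb P(\zeta_k\ne0)\le1,\qquad\mu\Big(\bigoplus\zeta_k\Big)\le g\chi_{(0,1)}.\tag{11}$$

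Let $B_L$ be binomial with parameters $L$ and $1/L$. We claim that, for all large $L$,
$$|T^{\rm c}_\ell|\ \text{ is stochastically dominated by }\ 17H(1)(1+B_L).\tag{12}$$
Put $b=2\ell+\sigma_\ell\le2H(1)$, and note that $|m_\ell|\le H(1)$. If $b=0$, the claim is clear.

Otherwise, $V=(T^{\rm c}_\ell-m_\ell)/b$ is a sum of independent mean zero variables bounded by $1$, with total variance at most $1$. Hence $\mathbb E\,\mathrm e^{\pm\theta V}\le\exp(\mathrm e^\theta-1-\theta)$ for $\theta\ge0$. Taking $\theta=\log v$ gives $\mathbb P(|V|>v)\le(\mathrm e/v)^v$ for $v\ge1$.

Choose $L\ge2$ with $|V|\le8L$. For integers $1\le j\le L$,
$$\mathbb P(|V|>8j)\le\mathrm e^{-1}j^{-j}\le\binom LjL^{-j}(1-1/L)^{L-j}\le\mathbb P(B_L\ge j).$$
So $|V|$ is stochastically dominated by $8(1+B_L)$, and (12) follows.

Let $\nu$ be any sum of independent indicators with total mean at most $1$. Then $\mathbb E\,\mathrm e^\nu\le\mathrm e^{\mathrm e-1}$, so $\mathbb E(1+\nu)^q\lesssim_D1$. Applying this to $B_L$, we get from (12) that
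$$\mathbb E\,\Phi(|T^{\rm c}_\ell|)\lesssim_D\Phi(H(1)).$$

Next let $\nu_k=\#\{j\ne k:\zeta_j\ne0\}$. This variable is independent of $\zeta_k$. By considering the largest $|\zeta_k|$, we see that
$$\Phi\Big(\Big|\sum\zeta_k\Big|\Big)\le\sum_k\Phi\big((1+\nu_k)|\zeta_k|\big)\le D\sum_k(1+\nu_k)^q\,\Phi(|\zeta_k|).$$
By (11), the expectation of the right side is $\lesssim_D\int_0^1\Phi(g(t))\,dt$. Since $H(t)\ge\max(g(t),H(1))$, this proves the upper bound in (2).

Now suppose that $E$ satisfies (K). Then $\|B_L\|_E\lesssim_E\|1\|_E$ uniformly in $L$. By (11), also $\|\sum|\zeta_k|\|_E\lesssim_E\|g\chi_{(0,1)}\|_E$. With (12), this gives $\|S^{\rm c}\|_E\lesssim_E\|H\|_E$, which is the sufficiency in Theorem 4(3).

**Necessity.** Take classically independent $f_k\ge0$ with $\sum\mathbb P(f_k\ne0)\le1$, and take $c_k=0$. Then $\ell=0$, $T_\ell=0$ and $H=\mu(\bigoplus f_k)$. So the upper bound in Theorem 4(3) implies (K).

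In particular, take two independent variables, each equal to $0$ or $a$ with probability $1/2$. Then $H=a$ on $(0,1)$, so (2) gives $\frac14\Phi(2a)\le C\Phi(a)$. Thus $\Phi$ is doubling.

**Positive and symmetric variables.** Take $c_k=0$, which is admissible in both cases. Then $g=\mu(X)$. For $j=1,2$ put $I_j=(\int_1^\infty g^j)^{1/j}$. Since $g=\ell$ on $(N(\ell),1)$,
$$I_j^j\le\sum_k\tau\big(|x_k|^j\mathbf 1_{\{|x_k|\le\ell\}}\big)=\int_{N(\ell)}^\infty g^j\le I_j^j+\ell^j.\tag{13}$$

For symmetric variables, $m_\ell=0$ and $I_2\le\sigma_\ell\le I_2+\ell$. Hence $g+I_2\le H\le2(g+I_2)$ on $(0,1]$.

For positive variables, $I_1\le m_\ell\le I_1+\ell$ and $\sigma_\ell^2\le\ell m_\ell$. Hence $g+I_1\le H\le3(g+I_1)$ on $(0,1]$.

This proves Theorem 3(a) and (b), and the corresponding part of Theorem 4.

**Mean zero variables.** Put $G(t)=\mu_t(X)+\|X\|_{L_1+L_2}$.

For the upper bounds, take $c_k=0$. This is allowed because the upper bounds hold for every centering. The mean zero condition gives $|m_\ell|\le\int_0^1g$, and (13) gives $\sigma_\ell\le I_2+\ell$. By (6), $H\lesssim G$.

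For the lower bounds, use median centering. Independence gives $\|x_k\|_1=\tau(\operatorname{sgn}(x_k)S)\le\|S\|_1$. Hence $|c_k|\le2\|x_k\|_1\le2\|S\|_1$, and so
$$\mu_t(X)\le g(t)+2\|S\|_1.$$
Next, $x_k=y_k-\tau(y_k)$. Split $y_k$ at height $\ell$ and center both parts. By Theorem 2(1),
$$\|X\|_{L_1+L_2}\le\sigma_\ell+2\int_0^1g\le2\int_0^1H\lesssim\|S\|_1.$$
Thus $G\le H+C\|S\|_1$ with $C$ universal.

If $\Phi$ is convex, then $\Phi(\|S\|_1)\le\tau\Phi(|S|)$. If $E$ is a Banach space, then $E\subset L_1$ continuously, so $\|S\|_1\lesssim_E\|S\|_E$. In both cases the lower bound with $G$ follows from the lower bound with $H$.

It remains to check that (K) is necessary in the mean zero case. Let $f_k$ be as in (K) and put $F=\bigoplus f_k$. The family $x_k=f_k-\mathbb Ef_k$ has $G\le\mu(F)+3\|F\|_1$. Also $\sum f_k=S+\|F\|_1$. Since $\|F\|_1\lesssim_E\|F\|_E$, the inequality $\|S\|_E\lesssim_E\|G\|_E$ implies (K). $\square$

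## 7. Proof of Theorem 5

Let $s>\mu_{t/8}(a)$. Put $e=\mathbf 1_{\{a>s\}}$ and $p_k=\mathbf 1_{\{x_k>3s\}}$, so that $\tau(e)\le t/8$. The function $\varphi(u)=u/(u+s)$ is operator monotone. Therefore
$$\tfrac34p_k\le\varphi(x_k)\le\varphi(a)\le\tfrac12+\tfrac12e .$$
Compressing by $p_k$ and taking traces gives $\tau(p_k)\le2\tau(p_ke)$. Lemma 8 with $K=2$ yields $d_X(3s)\le8\tau(e)\le t$. Hence $\mu_t(X)\le3s$, which proves the inequality.

For $a_0$ we take the supremum of the $x_k$ in Olson's spectral order [O]. The projections $q(s)=\bigvee_k\mathbf 1_{\{x_k>s\}}$, $s\ge0$, decrease and are right-continuous. Moreover, $\tau(q(s))\le d_X(s)\to0$ as $s\to\infty$. So $q(s)=\mathbf 1_{\{a_0>s\}}$ for some positive $a_0\in L_0$, and $\mu(a_0)\le\mu(X)$. For every $r>0$,
$$\min(a_0,r)=\int_0^rq(s)\,ds\ge\int_0^r\mathbf 1_{\{x_k>s\}}\,ds=\min(x_k,r).$$
The positive cone of $L_0$ is closed in measure, so letting $r\to\infty$ gives $a_0\ge x_k$. $\square$
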